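\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\ord{\operatorname{ord}}
\newcommand{\sect}[1]{\vskip 0.6cm\centerline{\bf #1}\nobreak\vskip 0.3cm}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\begin{document}

\centerline{\bf ALGEBRAIC COUNTEREXAMPLES TO LITTLEWOOD'S}
\centerline{\bf CONJECTURE IN POSITIVE CHARACTERISTIC}
\vskip 0.8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We show that Littlewood's conjecture for power series has algebraic counterexamples in every positive characteristic $p$. Quadratic ones, with the best possible constant, exist over every field that is not algebraic over $\F_p$. The main result concerns the powers of a single radical, the type of example proposed by Armitage. Let $\ell$ be prime to $p$ and let $\theta$ be an $\ell$-th root of a polynomial with sufficiently many, algebraically independent, roots. Then $\theta,\dots,\theta^{\ell-1}$ satisfy Schmidt's product inequality without the $\varepsilon$. The conjecture over finite fields is not settled here.

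\vskip 0.4cm
\noindent\emph{Keywords:} Littlewood's conjecture, Fields of power series, Frobenius descent.
\newline 2020 \emph{Mathematics Subject Classification:} 11J61, 11J13, 11J68.

\sect{1. Introduction}

Littlewood's conjecture on pairs of real numbers has a natural counterpart for power series. Davenport and Lewis [DL] disproved this counterpart over every infinite field, by choosing the coefficients of two series one after another. Their process gives no control on the nature of these series. In characteristic zero, Baker [B] obtained explicit counterexamples from differential equations, and the same approach applies to algebraic binomial series. In characteristic $p$ it breaks down, because derivatives kill $p$-th powers. Armitage [Ar] proposed an algebraic counterexample in positive characteristic, built on a cube root, but his argument proved to be erroneous (see [AB]). We know of no algebraic counterexample in positive characteristic in the literature, over any field of constants. The purpose of this paper is to provide such counterexamples.

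Let $k$ be a field of characteristic $p>0$ and let $|T|>1$ be a real number. For a nonzero $\alpha\in k((T^{-1}))$, the largest exponent occurring in $\alpha$ is denoted by $\deg\alpha$, and $|\alpha|=|T|^{\deg\alpha}$. We put $\deg 0=-\infty$. We write $\|\alpha\|$ for the absolute value of the series obtained from $\alpha$ by removing its polynomial part. A tuple $(\alpha_1,\dots,\alpha_n)$ is called multiplicatively badly approximable if
$$\inf_{0\neq Q\in k[T]}|Q|\,\|Q\alpha_1\|\cdots\|Q\alpha_n\|>0 .$$
Every subtuple then has the same property, and each $\alpha_i$ has partial quotients of bounded degree. Littlewood's conjecture over $k$ asserts that no pair has this property.

All our fields of constants contain a transcendental element. Over a finite field the conjecture remains open [H], although its $T$-adic variant is now known to fail in odd characteristic [ANL], [LS].

Section 2 contains a transference lemma. In Section 3 a short valuation argument gives quadratic counterexamples (Proposition A). Section 4 turns to the powers of one radical, which that argument does not reach. There we state the main result, Theorem B, and its consequence for Littlewood's conjecture, Corollary C. Both are proved in Section 5.

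\sect{2. From linear forms to simultaneous approximation}

The following is a form of the classical transference principle.

\stmt{Lemma 1.}{Let $\alpha_1,\dots,\alpha_n\in k((T^{-1}))$ and let $g\geq0$ be an integer. Assume that
$$\|A_1\alpha_1+\dots+A_n\alpha_n\|\geq|T|^{-b_1-\dots-b_n-g}$$
for all integers $b_i\geq0$ and all polynomials $A_i$, not all zero, with $\deg A_i<b_i$. Then every nonzero $Q\in k[T]$ satisfies
$$|Q|\,\|Q\alpha_1\|\cdots\|Q\alpha_n\|\geq|T|^{-n(g+1)} .$$}

\noindent Proof: The assumption shows that each $\alpha_i$ is irrational. Write $\|Q\alpha_i\|=|T|^{-a_i}$, and put $b_i=\max(0,a_i-g-1)$ and $B=\sum b_i$. Pair the polynomials $F$ of degree less than $B+g$ with the tuples $(A_i)$ such that $\deg A_i<b_i$, by taking the coefficient of $T^{-1}$ in $F\sum A_i\alpha_i$. By assumption no nonzero tuple is orthogonal to every $F$, so the pairing has rank $B$. Hence the polynomials $F$ with
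$$\deg F<B+g\quad\text{and}\quad\|F\alpha_i\|<|T|^{-b_i}\quad(1\leq i\leq n)$$
form a space of dimension $g$. The $g+1$ independent polynomials $Q,TQ,\dots,T^gQ$ satisfy the last $n$ conditions. Therefore $\deg(T^gQ)\geq B+g$, and $\deg Q\geq B\geq\sum a_i-n(g+1)$. \hfill$\square$

\sect{3. Quadratic counterexamples}

Let $\omega\in\F_p((T^{-1}))$ be defined by $|\omega|<1$ and $\omega=1/(T-\omega)$. This series is quadratic, and its partial quotients are $\pm T$. So, over any field of characteristic $p$,
$$\|F\omega\|\geq|T|^{-\deg F-1}\quad\text{for every nonzero polynomial }F.\eqno{(1)}$$

\stmt{Proposition A.}{Let $x\in k$ be transcendental over $\F_p$ and put $\omega_i=\omega(T-x^i)$. For every $n\geq1$ and every nonzero $Q\in k[T]$ we have
$$|Q|\,\|Q\omega_1\|\cdots\|Q\omega_n\|\geq|T|^{-n}.$$}

\noindent Proof: We adapt Angelesco's count of the zeros of polynomials orthogonal on disjoint intervals [An]. Extend the valuation $-\deg_x$ of $\F_p(x)$ to a valuation $v$ of an algebraic closure of $k$. Let $n_i$ be the number of roots $z$ of $Q$, with multiplicity, such that $v(z-x^i)\geq0$. Since $v(x^i-x^j)<0$ for $i\neq j$, we have $\sum n_i\leq\deg Q$.

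Let $Q_i$ be a constant multiple of $Q(T+x^i)$ whose coefficients have minimal valuation $0$. Its reduction $\overline Q_i$ has degree $n_i$. The coefficients of $\omega$ lie in $\F_p$, so $Q_i\omega$ reduces to $\overline Q_i\omega$. Translation of $T$ preserves $\|\cdot\|$, and (1) over the residue field gives
$$\|Q\omega_i\|=\|Q_i\omega\|\geq\|\overline Q_i\omega\|\geq|T|^{-n_i-1}.$$
Multiplying these inequalities gives the result. \hfill$\square$

The choice $Q=1$ shows that no tuple admits a larger constant. If $k$ is algebraic over $\F_p$, an algebraic series over $k$ has all its coefficients in a finite field. So the hypothesis on $k$ cannot be weakened, for any algebraic pair, without disproving the conjecture over a finite field.

\sect{4. The powers of a radical}

Proposition A depends on giving each series its own branch points, far from those of the others. The powers of one radical all have the same branch points. Moreover, radicals are the standard examples of very well approximable series in characteristic $p$ (see [O]). Indeed, let $\eta=(1+1/T)^{1/\ell}$ and let $r\equiv1\pmod\ell$ be a power of $p$. Then $\eta^{1-r}$ is rational, with denominator of degree $(r-1)/\ell$, and $|\eta-\eta^{1-r}|=|T|^{-r}$. So $\eta$ has approximation exponent $\ell$. The next theorem shows that this behaviour disappears completely when the branch points are numerous and independent.

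\stmt{Theorem B.}{Let $p$ be any prime and let $\ell\geq3$ be prime to $p$. Let $r$ be a power of $p$ with $r\equiv1\pmod\ell$ and $r\geq2^{\ell+3}\ell^4$. Let $d\geq2^\ell\ell^3r$ be a multiple of $\ell$, and let $S\subset k$ consist of $d$ elements algebraically independent over $\F_p$. Define $\theta=T^{d/\ell}+\cdots\in k((T^{-1}))$ by
$$\theta^\ell=\prod_{s\in S}(T-s).$$
Then, for all $A_0,\dots,A_{\ell-1}\in k[T]$ not all zero,
$$|A_0+A_1\theta+\dots+A_{\ell-1}\theta^{\ell-1}|\ \prod_{i=1}^{\ell-1}\max(1,|A_i\theta^i|)\geq1.\eqno{(2)}$$}

Inequality (2) is the analogue of Schmidt's theorem on linear forms with real algebraic coefficients [S], with exponent $1$ in place of $1+\varepsilon$. Taking the norm gives only the weaker inequality in which each factor of the product is replaced by $\max_i|A_i\theta^i|$.

\stmt{Corollary C.}{The tuple $(\theta,\theta^2,\dots,\theta^{\ell-1})$ is multiplicatively badly approximable. In particular $(\theta,\theta^2)$ is a counterexample to Littlewood's conjecture. For $\ell=3$, and so in every characteristic $p\neq3$, we have
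$$|Q|\,\|Q\theta\|\,\|Q\theta^2\|\geq|T|^{-2d-2}\quad\text{for all nonzero }Q\in k[T].$$}

This contrasts with the real case, where Cassels and Swinnerton-Dyer [CS] proved the conjecture for any two numbers in one cubic field.

We have not tried to make $d$ small. We do not know whether, for every $p$, a radical satisfying (2) exists over $\F_p(x)$.

\sect{5. Proofs of Theorem B and Corollary C}

We bound from below a twisted height of subspaces, as is done for the Subspace Theorem in [FW] and [EF]. A large gap between successive minima forces a subspace to be stable under differentiation. It then descends through the Frobenius map, and we can use induction. This use of gaps is familiar for vector bundles [SB]. The alternative between a differential estimate and Frobenius descent appears in [O] and [LM], and a descent through $T\mapsto T^2$ is used in [LS]. Here the derivative in $T$ has too many poles. We therefore differentiate with respect to parameters, as in [EL]: moving one branch point creates only one pole.

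We may assume that $k=\F_p(S)$. Indeed, expand the coefficients of the $A_i$ in a basis of $k$ over $\F_p(S)$. Replacing $(A_i)$ by one of its nonzero components increases none of the factors in (2).

Put $K=k(T)$ and $V=K\times K\theta\times\dots\times K\theta^{\ell-1}$, with coordinates indexed by $0,\dots,\ell-1$. Subspaces of $V$ are taken over $K$. For a set $I$ of indices, the coordinate subspace $E_I$ consists of the vectors vanishing outside $I$. For $z\in K\theta^j$ and $P\in k[T]$ monic irreducible, put $\ord_Pz=\ord_P(z^\ell)/\ell$. We write $\ord_s$ when $P=T-s$. For $z\neq0$ we have the product formula $\deg z=\sum_P\deg P\,\ord_Pz$.

A weight is a vector $w\in\R^\ell$ with $\sum w_i=0$ and $w_1,\dots,w_{\ell-1}\leq0$. We put $w_I=\sum_{i\in I}w_i$ and $|w|=\sum|w_i|$. Let
$$L(y_0,\dots,y_{\ell-1})=(y_0+\dots+y_{\ell-1},\,y_1,\dots,y_{\ell-1}).$$
An element $Y$ of $\bigwedge^mV$ has coordinates $Y_I$, indexed by the sets $I$ with $m$ elements, and $L$ acts on these coordinates through its minors. Set
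$$\nu(Y)=\max_I\big(\deg(LY)_I+w_I\big).$$
We have $\nu(Y\wedge Y')\leq\nu(Y)+\nu(Y')$. If $Y$ is the exterior product of a basis of a subspace $W$, the height of $W$ is
$$h_w(W)=\nu(Y)-\sum_P\deg P\,\min_I\ord_PY_I .$$
By the product formula it does not depend on the basis. The subspaces $0$ and $V$ have height $0$.

Since $\theta^r\in K\theta$, raising all coordinates to the power $r$ maps $V$ into itself. We write $W^{(r)}$ for the subspace spanned by the image of $W$. It has the same dimension as $W$, and it is a coordinate subspace exactly when $W$ is one.

\stmt{Lemma 5.1.}{Let $w$ be a weight.
\newline 1) Every coordinate subspace satisfies $h_w(E_I)\geq0$.
\newline 2) Every other subspace satisfies $h_w(W)\geq d/(2\ell)-|w|$.
\newline 3) Every subspace satisfies $h_w(W^{(r)})=r\,h_{w/r}(W)$.}

\noindent Proof: Let $I$ be nonempty. By the product formula, $h_w(E_I)$ is the largest $w_J$ such that the minor of $L$ with rows $J$ and columns $I$ is nonzero. One such $J$ contains $0$: take $J=I$ if $0\in I$, and otherwise replace one element of $I$ by $0$. Since $w_J\geq0$ whenever $0\in J$, this proves 1).

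Suppose that $W$ is not a coordinate subspace. An echelon basis of $W$ has a nonzero entry outside the pivot columns. So there are $I$ and $J$, differing by one exchange, with $Y_IY_J\neq0$. Then $z=Y_J/Y_I$ lies in $K\theta^e$ with $e\not\equiv0\pmod\ell$. The rational function $z^\ell$ has a zero or a pole at each $s\in S$, so it has at least $d/2$ poles, counted with multiplicity and including infinity. As $L\in GL_\ell(\F_p)$, we have $\max\deg(LY)_I=\max\deg Y_I$. The product formula for $Y_I$ now gives
$$h_0(W)\geq\max(0,\deg z)+\sum_P\deg P\,\max(0,-\ord_Pz)\geq d/(2\ell).$$
This proves 2), because $h_w\geq h_0-|w|$. Finally 3) holds because $L$ commutes with $r$-th powers, which multiply all degrees and orders by $r$. \hfill$\square$

By a lattice we mean a module $\Lambda=k[T]\beta_0\times\dots\times k[T]\beta_{\ell-1}$, where
$$\beta_i=\theta^i\prod_{s\in S}(T-s)^{n_{is}},\qquad n_{is}\in\Z,$$
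and where the exponents $u_{is}=\ord_s\beta_i=i/\ell+n_{is}$ satisfy
$$|u_{is}|<2\quad\text{and}\quad|u_{is}-u_{js}|<1\quad\text{for all }i,j,s.\eqno{(3)}$$
The next lemma is Mahler's theorem on successive minima [M], with real weights. We include the proof by pivots (compare [MS]).

\stmt{Lemma 5.2.}{A lattice $\Lambda$ has a basis $b_1,\dots,b_\ell$ with the following property. The numbers $\lambda_j=\nu(b_j)$ are nondecreasing and, if $b_J$ denotes the exterior product of the $b_j$ for $j\in J$, then any sum $Y=\sum_{\#J=m}c_Jb_J$ with $c_J\in k[T]$ satisfies
$$\nu(Y)\geq\sum_{j\in J}\lambda_j\quad\text{whenever }c_J\neq0.\eqno{(4)}$$}

\noindent Proof: For any basis, $\nu(b_1\wedge\dots\wedge b_\ell)$ equals $\Delta=\sum\deg\beta_i$. So $\sum\nu(b_j)\geq\Delta$. This sum lies in a fixed finite union of cosets of $\Z$, and therefore attains a minimum. Call the pivot of $b$ the largest $i$ with $\deg(Lb)_i+w_i=\nu(b)$. Among the minimizing bases, choose one whose sum of pivots is least.

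Suppose that two of its vectors $b,b'$ have the same pivot, with $e=\nu(b)-\nu(b')\geq0$. Then $e$ is an integer. For a suitable $c\in k$, the vector $b-cT^eb'$ has either a smaller $\nu$ than $b$, or the same $\nu$ and a smaller pivot. This is impossible, so the pivots are distinct. In the expansion of $\det(Lb_j)$, the term selecting all the pivots has degree $\sum\lambda_j$. Any other term selects, in some vector, an index beyond the pivot, and so has smaller degree. Hence $\sum\lambda_j=\Delta$.

Order the basis so that the $\lambda_j$ are nondecreasing. If $J'$ is the complement of $J$, then $Y\wedge b_{J'}=\pm c_J\,b_1\wedge\dots\wedge b_\ell$. Thus $\deg c_J+\Delta\leq\nu(Y)+\sum_{j\in J'}\lambda_j$, which gives (4). \hfill$\square$

Given such a basis, we write $U_j$ for the subspace spanned by $b_1,\dots,b_j$. The independence of the branch points is used only in the next lemma. The essential feature is that the gap required does not depend on $d$.

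\stmt{Lemma 5.3.}{If $\lambda_{j+1}-\lambda_j\geq r$, then $U_j=U^{(r)}$ for some subspace $U$.}

\noindent Proof: The field $K$ is the field of rational functions over $\F_p$ in the $d+1$ variables $T$ and $z_s=T-s$. Add an indeterminate $X$ to one of these variables, keeping the others fixed. For the variable $z_s$ this is the substitution $s\mapsto s-X$. For the variable $T$ it is the substitution $T\mapsto T+X$ together with $s\mapsto s+X$ for all $s\in S$. Applied term by term, each substitution defines a ring homomorphism
$$\Phi=\sum_{e\geq0}\partial^{(e)}X^e:\ k((T^{-1}))\longrightarrow k((T^{-1}))[[X]].$$
The maps $\partial^{(e)}$ are $\F_p$-linear, preserve $k[T]$ and $K$, and do not increase degrees. We apply them to vectors coordinatewise. They commute with $L$, so they do not increase $\nu$.

Consider the variable $z_s$. The series $\Phi(\beta_i)/\beta_i$ has constant term $1$, and its $\ell$-th power is an integer power of $1+X/z_s$. Since $p\nmid\ell$, it belongs to $\F_p[[X/z_s]]$. It follows that $z_s^e\,\partial^{(e)}\Lambda\subset\Lambda$. For $i\leq j$ and $e<r$ we have
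$$\nu(z_s^e\,\partial^{(e)}b_i)\leq\lambda_j+e<\lambda_{j+1},$$
so $\partial^{(e)}b_i\in U_j$ by (4). For the variable $T$ we have $\Phi(\beta_i)=\beta_i$. Then $\partial^{(e)}\Lambda\subset\Lambda$, and the same conclusion holds. By Leibniz's rule, $U_j$ is stable under $\partial^{(e)}$ for all $e<r$ and all $d+1$ variables.

Write the vectors of $V$ as $(f_i\theta^{ri})_i$ with $f_i\in K$. As $\Phi(\theta^r)\equiv\theta^r\pmod{X^r}$, the maps $\partial^{(e)}$ with $e<r$ act directly on the $f_i$. Take the reduced echelon basis of $U_j$ in these coordinates. For $0<e<r$, the images of its vectors under $\partial^{(e)}$ lie in $U_j$ and vanish in the pivot columns, so they are zero. Every entry $f$ of this basis therefore satisfies $\Phi(f)\equiv f\pmod{X^r}$ for each variable.

The monomials in the $d+1$ variables with all exponents less than $r$ form a basis of $K$ over its subfield of $r$-th powers. Expand $f$ in this basis. If some variable occurred, with highest exponent $e>0$, the corresponding $\partial^{(e)}f$ would be nonzero. So $f$ is an $r$-th power in $K$. Taking $r$-th roots of the echelon basis gives a basis of $U$. \hfill$\square$

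For a lattice $\Lambda$ and a subspace $U$, put $H(U)=\nu(Y)$, where $Y$ is the exterior product of a $k[T]$-basis of $U\cap\Lambda$. We now choose $\Lambda$ so as to compare $H$ and $h_w$. Set
$$\kappa=\Big\lfloor\frac{d}{2^\ell\ell}\Big\rfloor,\qquad\gamma=\frac{\kappa}{2\ell^2},\qquad C=2^\ell\ell^2 .$$
The hypotheses of Theorem B give $\kappa\geq\ell^2r$ and $d\leq2^{\ell+1}\ell\kappa$. Hence
$$2\gamma\geq r,\qquad\gamma\geq C,\qquad r\gamma\geq2\ell d,\qquad\gamma<d/(2\ell).\eqno{(5)}$$

\stmt{Lemma 5.4.}{Let $w$ be a weight and $W$ a subspace of dimension $m$. There is a lattice such that
\newline 1) $h_w(W)\geq H(W)+m\kappa-C$,
\newline 2) $H(E_J)\geq-\kappa\min(m,\#J)$ for every coordinate subspace $E_J$,
\newline 3) $H(U)\geq h_w(U)-2\ell d$ for every subspace $U$.}

\noindent Proof: For each subspace $U$ and each $s\in S$, choose a set $I_s(U)$ minimizing $\ord_sY_I$, where $Y$ is the exterior product of a basis of $U$. This choice involves no lattice. We claim that, for every lattice,
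$$h_w(U)=H(U)-\sum_{s\in S}\ \sum_{i\in I_s(U)}u_{is}.\eqno{(6)}$$
Form $Y$ from a basis of $U\cap\Lambda$ and write $Y_I=f_I\prod_{i\in I}\beta_i$. Since $U\cap\Lambda$ is a direct summand of $\Lambda$, the $f_I$ are polynomials without common factor. So it suffices to prove that $\ord_sf_I=0$ for $I=I_s(U)$.

In the coordinates given by the $\beta_i$, take the basis of $U$ whose columns $I$ form the identity matrix. Its other entries are of the form $\pm f_J/f_I$, where $J$ is obtained from $I$ by replacing an index $i$ by an index $j$. By the choice of $I$ and by (3),
$$\ord_s(f_J/f_I)=\ord_s(Y_J/Y_I)-(u_{js}-u_{is})>-1 .$$
This order is an integer or $+\infty$, hence nonnegative. So all the minors of this basis are regular at $s$. Thus $f_I$ has the least order at $s$ among all the $f_J$, and (6) follows. With (3), this gives 3) for every lattice.

For $1\leq a\leq\ell$, let $u^{(a)}$ be the vector whose $i$-th coordinate is $i/\ell$ if $i<a$, and $i/\ell-1$ if $i\geq a$. These vectors satisfy (3), and so do the vectors $u^{(a)}-(1,\dots,1)$. Moreover $u^{(1)}+\dots+u^{(\ell)}=0$. We define the lattice by assigning one of these vectors to each $s\in S$.

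Call $I_s(W)$ the type of $s$. There are at most $2^\ell$ types, so we can select $\ell\kappa$ points of a common type $I$. Let $\chi$ be the indicator function of $I$, with $\chi(\ell)=\chi(0)$. Assign $u^{(a)}$ to exactly $\kappa(1+\chi(a)-\chi(a-1))$ of the selected points. These numbers are nonnegative and add up to $\ell\kappa$. The sum of the assigned vectors has $i$-th coordinate $\kappa(\chi(0)-\chi(i))$. If $\chi(0)=1$, subtract $(1,\dots,1)$ at $\kappa$ of the selected points. In all cases the sum is now $-\kappa\chi$.

Group the other points, as far as possible, into packets of $\ell$ points of one type. Assign $u^{(1)},\dots,u^{(\ell)}$ to the points of each packet. Fewer than $2^\ell\ell$ points are left over, and to them we assign $u^{(\ell)}$, whose coordinates lie in $[0,1)$.

Consider the double sum in (6) for $U=W$ and for $U=E_J$, noting that $I_s(E_J)=J$ for all $s$. In both cases the packets contribute $0$, and the points left over contribute between $0$ and $C$. The selected points contribute $-m\kappa$ for $W$, and $-\kappa\,\#(I\cap J)$ for $E_J$. This gives 1) and, as $h_w(E_J)\geq0$, also 2). \hfill$\square$

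\stmt{Lemma 5.5.}{For every weight $w$, every subspace $W$ which is not a coordinate subspace satisfies $h_w(W)\geq\gamma$.}

\noindent Proof: By Lemma 5.1 and (5), this holds when $|w|$ is small enough. It is therefore sufficient to prove it for $w$, assuming it for $w/r$.

Let $m=\dim W$. Take the lattice given by Lemma 5.4 and the basis given by Lemma 5.2. Put $\phi(j)=\lambda_1+\dots+\lambda_j$, so that $\phi(j)\geq H(U_j)$. Call $j$ a break if $j=0$, or $j=\ell$, or $\lambda_{j+1}-\lambda_j\geq2\gamma$.

Suppose that $j$ is a break and that $U_j$ is not a coordinate subspace. By (5) and Lemma 5.3 we have $U_j=U^{(r)}$, where $U$ is not a coordinate subspace either. The assumption for $w/r$ then gives
$$h_w(U_j)=r\,h_{w/r}(U)\geq r\gamma\geq2\ell d,\eqno{(7)}$$
so $H(U_j)\geq0$ by part 3) of Lemma 5.4. If $U_j$ is a coordinate subspace, part 2) applies instead. In both cases
$$\phi(j)\geq-\kappa\min(m,j)\quad\text{at every break }j.\eqno{(8)}$$

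If $m$ is a break and $W=U_m$, the lemma follows from (7). In the two remaining cases we show that
$$H(W)\geq-m\kappa+2\gamma.\eqno{(9)}$$
Part 1) of Lemma 5.4 then gives $h_w(W)\geq2\gamma-C\geq\gamma$, as required.

Assume first that $m$ is a break and $W\neq U_m$. The exterior product of a basis of $W\cap\Lambda$ has a coefficient $c_J\neq0$ with $J\neq\{1,\dots,m\}$. By (4) we get $H(W)\geq\phi(m)+\lambda_{m+1}-\lambda_m$, and (9) follows from (8).

Assume now that $a<m<b$, where $a$ and $b$ are consecutive breaks. The function $\phi(j)+\gamma(j-a)(b-j)$ is concave on the integers from $a$ to $b$, since its second differences are $\lambda_{j+1}-\lambda_j-2\gamma<0$. Using (4) and (8), we obtain
$$\begin{aligned}
H(W)\geq\phi(m)&\geq\frac{(b-m)\phi(a)+(m-a)\phi(b)}{b-a}-\gamma(m-a)(b-m)\\
&\geq-m\kappa+\frac{(m-a)(b-m)}{b-a}\,\kappa-\frac{\gamma\ell^2}{4}\\
&\geq-m\kappa+\frac{\kappa}{2}-\frac{\kappa}{8}.
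\end{aligned}$$
Since $2\gamma=\kappa/\ell^2<3\kappa/8$, this proves (9). \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem B:}

Let $y=(A_0,A_1\theta,\dots,A_{\ell-1}\theta^{\ell-1})$ and let $\varepsilon>0$. Define a weight by
$$w_i=-\varepsilon-\max(0,\deg y_i)\quad(1\leq i\leq\ell-1),\qquad w_0=-(w_1+\dots+w_{\ell-1}).$$
By Lemmas 5.1 and 5.5 we have $h_w(Ky)\geq0$. All the orders $\ord_Py_i$ are nonnegative, so $\nu(y)\geq h_w(Ky)\geq0$. In the maximum defining $\nu(y)$, the terms with $i\geq1$ are negative. The term with $i=0$ is therefore nonnegative:
$$\deg(y_0+\dots+y_{\ell-1})+\sum_{i=1}^{\ell-1}\max(0,\deg y_i)+(\ell-1)\varepsilon\geq0 .$$
Letting $\varepsilon$ tend to $0$ gives (2). \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary C:}

Let $A_1,\dots,A_{\ell-1}$ be polynomials, not all zero, with $\deg A_i<b_i$ and $b_i\geq0$. Then $\max(0,\deg A_i\theta^i)\leq b_i+id/\ell$. Choose $A_0$ so as to cancel the polynomial part of $\sum_{i\geq1}A_i\theta^i$. By (2), the assumption of Lemma 1 holds with $n=\ell-1$, $\alpha_i=\theta^i$ and $g=d(\ell-1)/2$. Hence every nonzero $Q\in k[T]$ satisfies
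$$|Q|\,\|Q\theta\|\cdots\|Q\theta^{\ell-1}\|\geq|T|^{-(\ell-1)(g+1)} .$$
For $\ell=3$ we have $g=d$, which gives the stated constant. \hfill$\square$

\sect{References}
{\small\parindent=0pt

[AB] B. Adamczewski and Y. Bugeaud, On the Littlewood conjecture in fields of power series, Adv. Stud. Pure Math. 49 (2007), 1--20.

[ANL] F. Adiceam, E. Nesharim and F. Lunnon, On the $t$-adic Littlewood conjecture, Duke Math. J. 170 (2021), 2371--2419.

[An] A. Angelesco, Sur deux extensions des fractions continues alg\'ebriques, C. R. Acad. Sci. Paris 168 (1919), 262--265.

[Ar] J. V. Armitage, An analogue of a problem of Littlewood, Mathematika 16 (1969), 101--105; Corrigendum and addendum, 17 (1970), 173--178.

[B] A. Baker, On an analogue of Littlewood's Diophantine approximation problem, Michigan Math. J. 11 (1964), 247--250.

[CS] J. W. S. Cassels and H. P. F. Swinnerton-Dyer, On the product of three homogeneous linear forms and indefinite ternary quadratic forms, Philos. Trans. Roy. Soc. London Ser. A 248 (1955), 73--96.

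[DL] H. Davenport and D. J. Lewis, An analogue of a problem of Littlewood, Michigan Math. J. 10 (1963), 157--160.

[EF] J.-H. Evertse and R. G. Ferretti, A further improvement of the quantitative Subspace Theorem, Ann. of Math. 177 (2013), 513--590.

[EL] L. Ein and R. Lazarsfeld, Seshadri constants on smooth surfaces, Ast\'erisque 218 (1993), 177--186.

[FW] G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces, Invent. Math. 116 (1994), 109--138.

[H] R. Hofer, Hankel matrix decompositions and digital sequences over function fields, arXiv:2610.12691.

[LM] A. Lasjaunias and B. de Mathan, Thue's theorem in positive characteristic, J. Reine Angew. Math. 473 (1996), 195--206.

[LS] L. Lai and J. Sprang, On the $P(t)$-adic Littlewood conjecture in odd characteristics, arXiv:2606.00633.

[M] K. Mahler, An analogue to Minkowski's geometry of numbers in a field of series, Ann. of Math. 42 (1941), 488--522.

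[MS] T. Mulders and A. Storjohann, On lattice reduction for polynomial matrices, J. Symbolic Comput. 35 (2003), 377--401.

[O] C. F. Osgood, Effective bounds on the ``Diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations, Indag. Math. 37 (1975), 105--119.

[S] W. M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, Acta Math. 125 (1970), 189--201.

[SB] N. I. Shepherd-Barron, Semi-stability and reduction mod $p$, Topology 37 (1998), 659--664.

}
\end{document}
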